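\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\title{Strong approximation in $h$-mass by moving the vertices of a cubical grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a rectifiable current with finite $h$-mass and polyhedral boundary. Chambolle, Ferrari and Merlet showed that $R=P+\pt V$, where $P$ is polyhedral, $\MM_h(P)<\MM_h(R)+\eta$ and $\MM_h(V)<\eta$. We give a short, self-contained proof. One explicit map pushes $R$ onto the skeleton of a randomly translated cubical grid, and the vertices of the grid are then moved back onto $R$. The two operations compensate each other, because the squares of the coordinates of a unit $k$-vector add up to $1$. No coercivity of $h$ is required. If $R$ has unbounded support, $P$ is a locally finite sum of polyhedra, and an example shows that a finite sum cannot be obtained in general.
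\end{abstract}

\section{Introduction}

Fix integers $0\le k\le n$ and let $\RR_k(\R^n)$ be the space of real rectifiable $k$-currents of finite mass. An element $T=\tau(M,\theta,\xi)$ of this space is given by a countably $\HH^k$-rectifiable set $M$, an integrable multiplicity $\theta:M\to\R$ and a field $\xi$ of unit simple $k$-vectors orienting $M$. Its $h$-mass is
\[
\MM_h(T):=\int_M h(\theta)\,d\HH^k ,
\]
where, throughout the note,
\begin{equation}\label{condh}
h:\R\to[0,\infty)\ \text{ is even, subadditive and lower semicontinuous, and }h(0)=0.
\end{equation}
The space $\PP_k(\R^n)$ of \emph{polyhedral} currents consists of the finite sums $\sum_j\theta_j\llb\sigma_j\rrb$, where the $\sigma_j$ are oriented compact convex $k$-polyhedra. When the family $(\sigma_j)$ is only locally finite, we call the sum \emph{locally polyhedral}. A locally polyhedral current with compact support is polyhedral, as one sees by intersecting the $\sigma_j$ with a large cube.

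Our purpose is to give a simple proof of the approximation theorem of Chambolle, Ferrari and Merlet~\cite[Theorem~1.2]{CFM}, in the following form.

\begin{theorem}\label{thm}
Assume~\eqref{condh}. Let $R\in\RR_k(\R^n)$ satisfy $\MM_h(R)<\infty$ and $\pt R\in\PP_{k-1}(\R^n)$, and let $\eta>0$. There exist a locally polyhedral current $P\in\RR_k(\R^n)$ and a current $V\in\RR_{k+1}(\R^n)$ such that
\[
R=P+\pt V,\qquad \MM_h(P)<\MM_h(R)+\eta,\qquad \MM_h(V)<\eta,\qquad \supp V\subset\supp R+B_\eta .
\]
In particular, if $\supp R$ is compact, then so is $\supp P$, and $P\in\PP_k(\R^n)$.
\end{theorem}

\begin{remark}
The statement differs from that of~\cite{CFM} in two respects. First, the hypothesis $h(\theta)\ge\alpha|\theta|$ is not needed, as in~\cite[Corollary~1.3]{CFM}. Second, the conclusion $P\in\PP_k(\R^n)$ is stated there without an assumption on $\supp R$. For unbounded supports this conclusion is false unless locally finite sums are allowed: see Section~\ref{Sunb}. Theorem~\ref{thm} covers both valid readings, namely finite sums for compact supports and locally finite sums for arbitrary supports.
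\end{remark}

\subsection{Motivation}

Branched transportation and the Plateau problems for mass and size all consist in minimizing an $h$-mass with prescribed boundary. Since $\pt P=\pt R$, Theorem~\ref{thm} shows that polyhedral competitors suffice when this boundary is polyhedral. In~\cite{CFM} the result serves to prepare the construction of recovery sequences for smoother approximations of $\MM_h$, and to identify the relaxation of $\MM_h$ under a boundary constraint. It is also a main tool in the relaxation theorem of Marchese and Wirth~\cite{MW}.

\subsection{Earlier methods of proof}

The deformation theorem of Federer and Fleming~\cite{FF}, extended to normed coefficient groups by White~\cite{White}, produces polyhedral chains but multiplies the mass by a dimensional constant. The difficulty is to replace this constant by $1+o(1)$. We know of two earlier approaches to Theorem~\ref{thm}. Both first make most of $R$ flat, and then deform only a small remainder.

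The proof in~\cite{CFM} uses Lebesgue points and the Morse--Besicovitch covering theorem to select small cubes tangent to $R$, and flattens $R$ in each of them. A local deformation lemma is then iterated face by face, first in a separate grid around each cube, then in a further grid which overlaps the previous ones.

The second approach is outlined in~\cite[Section~1.2]{CFM}. It starts from the polyhedral approximation of Colombo, De Rosa, Marchese and Stuvard~\cite[Proposition~2.6]{CDMS}, which rests on a blow-up analysis and a covering argument. That proof has to be modified to control the remainder in $h$-mass rather than in mass, and an $h$-mass deformation theorem is then applied to the remainder.

For related approximation results, see~\cite[4.2.20--4.2.24]{Federer}, their refinement in~\cite{BRT}, and~\cite{DePauw} for chains with coefficients in a group.

\subsection{The present method}

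We deform all of $R$ onto a single grid and recover the loss afterwards. Write the orientation of $R$ as $\xi=\sum_I\xi_Ie_I$, where $I$ runs over the $k$-element subsets of $\{1,\dots,n\}$ and $e_I=\bigwedge_{i\in I}e_i$. On average over the translations of the grid, a unit of $h$-mass of $R$ deposits at most about $|\xi_I|$ units on the faces of direction $e_I$. We then move the nearby vertices of the grid to their nearest points on a $C^1$ manifold carrying most of $R$. To first order, this projects the faces on the tangent plane, which multiplies their area by $|\xi_I|$. The total factor is
\begin{equation}\label{pyth}
\sum_I|\xi_I|^2=1 .
\end{equation}

Beyond the basic facts recalled in Section~\ref{Sprel}, the proof uses no covering theorem, no Lebesgue point or blow-up, and no deformation theorem. There is no induction over faces and no matching of different grids. The multiplicity is never approximated: $h$ enters only through its countable subadditivity.

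The geometric observation behind~\eqref{pyth} is known in other contexts. For planes, it underlies de Bruijn's description of Penrose tilings as projections of lattice faces~\cite{deBruijn}. For smooth hypersurfaces, it is the principle of digital surface integration, which Lachaud and Thibert~\cite{LT} analyse with the nearest point projection. Affine interpolation on well-shaped simplices is a classical device, see Whitney~\cite{Whitney}.

\subsubsection*{Organization of the note}
Section~\ref{Sprel} lists the standard tools. The deformation onto the grid is carried out in Section~\ref{Sdef}, and the vertices are moved in Section~\ref{Sproof}, which completes the proof. Section~\ref{Sunb} contains the example with unbounded support.

\section{Preliminaries and notation}\label{Sprel}

Our references for currents are~\cite{Federer,Simon}. With $T=\tau(M,\theta,\xi)\in\RR_j(\R^m)$ we associate the measures
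\[
\|T\|(B):=\int_{M\cap B}|\theta|\,d\HH^j,\qquad \mu_T(B):=\int_{M\cap B}h(\theta)\,d\HH^j .
\]
By~\eqref{condh}, $h(\sum\theta_i)\le\sum h(\theta_i)$ for every convergent series. Hence $\MM_h(\sum T_i)\le\sum\MM_h(T_i)$ whenever $\sum\MM(T_i)<\infty$.

\subsubsection*{Rectifiable sets}
Up to an $\HH^j$-null set, $M$ is covered by countably many embedded $C^1$ submanifolds $N_i$ of dimension $j$, and $\xi(x)$ spans $T_xN_i$ for almost every $x\in M\cap N_i$. Lipschitz maps have a tangential differential $D^M$ almost everywhere on $M$. See~\cite[3.2.19, 3.2.29]{Federer} or~\cite[\S\S11--12]{Simon}.

\subsubsection*{Push-forward and homotopy formula}
Let $g$ be a locally Lipschitz map into $\R^n$, defined on a set which carries $T$, and let $Jg:=|(\Lambda_jD^Mg)\xi|$ be its tangential Jacobian. If $\int Jg\,d\|T\|<\infty$, we set
\begin{equation}\label{defpf}
\langle g_\#T,\omega\rangle:=\int_M\theta\,\big\langle(\Lambda_jD^Mg)\xi,\omega\circ g\big\rangle\,d\HH^j .
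\end{equation}
For proper Lipschitz maps, this is the usual push-forward~\cite[4.1.25, 4.1.30]{Federer}. By the area formula~\cite[3.2.20]{Federer}, $g_\#T$ belongs to $\RR_j(\R^n)$ and is carried by $g(M)$. Its multiplicity at almost every point is an absolutely convergent sum $\sum\pm\theta(x)$ over the preimages $x\in M$ of that point. Countable subadditivity and the area formula then give
\begin{equation}\label{area}
\mu_{g_\#T}(B)\le\int_{g^{-1}(B)}Jg\,d\mu_T\qquad\text{for every Borel set }B.
\end{equation}
If $T\in\RR_k(\R^n)$, $\pt T\in\RR_{k-1}(\R^n)$ and $z:[\delta,1]\times\R^n\to\R^n$ is proper and Lipschitz, then \cite[4.1.9, 4.1.14]{Federer}
\begin{equation}\label{hom}
z(1,\cdot)_\#T-z(\delta,\cdot)_\#T=\pt z_\#(\llb\delta,1\rrb\times T)+z_\#(\llb\delta,1\rrb\times\pt T).
\end{equation}

\subsubsection*{Currents on a grid}
The \emph{faces} of a cubical grid are taken relatively open, and its \emph{$k$-skeleton} is the union of the faces of dimension at most $k$. A $k$-face has \emph{direction} $I$ if it is parallel to $e_I$. We need the following form of the constancy theorem.

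\begin{lemma}\label{lemconst}
Let $k\geq1$. If $T\in\RR_k(\R^n)$ is carried by the $k$-skeleton of a cubical grid and $\pt T\in\PP_{k-1}(\R^n)$, then $T$ is locally polyhedral.
\end{lemma}
\begin{proof}
On a $k$-face $F$ with constant orientation, $T$ is given by an integrable multiplicity. The set $F\cap\supp\pt T$ lies in finitely many hyperplanes of the affine hull of $F$, and these cut $F$ into finitely many open convex cells. In each cell, the condition $\pt T=0$ says that the multiplicity has zero distributional gradient, so it is constant. The cells of all the $k$-faces cover the skeleton up to an $\HH^k$-null set.
\end{proof}

\subsubsection*{Convention}
The letter $C$ stands for various constants depending on $n$ alone.

\section{An explicit deformation lemma}\label{Sdef}

In this section $1\le k<n$, the current $R=\tau(M,\theta,\xi)$ is as in Theorem~\ref{thm}, and $\lambda,\eps\in(0,1)$. For $a\in[-1,1]^n$, consider the grid formed by the closed cubes
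\[
c+[-\eps,\eps]^n,\qquad c\in\eps(a+2\Z^n),
\]
whose diameter is $\ell:=2\sqrt n\,\eps$. We denote by $\EE$ the mean over $a\in[-1,1]^n$. Write a point of such a cube as $x=c+\eps y$, and set
\[
r(x):=\text{the $(k+1)$-th smallest of the numbers }|y_1|,\dots,|y_n| .
\]
The numbers $|y_i|$ do not depend on the choice of a cube containing $x$, and $r$ is $\eps^{-1}$-Lipschitz on $\R^n$. With $\kappa(t):=\max(-1,\min(t,1))$, we define, for $t\in[0,1]$,
\begin{equation}\label{defz}
s(t,x):=\max\big(t,\lambda r(x)\big),\qquad z_i(t,x):=c_i+\eps\,\kappa\Big(\frac{y_i}{s(t,x)}\Big)\quad(1\le i\le n).
\end{equation}
Since $s\le1$, we have $z_i=x_i$ when $|y_i|=1$. So the definitions agree on adjacent cubes, and $z$ is locally Lipschitz on $\{s>0\}$. It keeps each point in every cube that contains it, and $z(1,\cdot)=\Id$. As $z_i$ is locally constant where $|y_i|>s$, the local Lipschitz constants in $x$ and in $t$ satisfy
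\begin{equation}\label{Dz}
|D_xz|\le C/s,\qquad |\pt_tz|\le C\eps/s .
\end{equation}
At least $n-k$ indices satisfy $|y_i|\ge r$, so the map
\[
u:=z(0,\cdot)
\]
sends $\{r>0\}$ into the $k$-skeleton. Our estimates are expressed with the weights
\[
w:=(\lambda r)^{-k},\qquad w_I:=w\,\mathbf 1_{\Omega_I},\quad\text{where }\ \Omega_I:=\{x:|y_i|<\lambda r(x)\text{ for all }i\in I\},
\]
and with the quantity
\[
W:=\int w\,d\big(\|R\|+\mu_R+\mu_{\pt R}\big).
\]
All of these depend on $a$. The measure $\mu_{\pt R}$ is finite because $\pt R$ is polyhedral.

\begin{lemma}\label{lemdef}
We have
\begin{equation}\label{means}
\EE\,w_I(x)=1\quad\text{for all $x$ and $I$},\qquad \EE\,W\le C\lambda^{-k}\big(\MM(R)+\MM_h(R)+\MM_h(\pt R)\big).
\end{equation}
For almost every $a$ there is a decomposition $R=S+U+\pt V_0$, where $S\in\RR_k(\R^n)$ is locally polyhedral and carried by the $k$-skeleton, $U\in\PP_k(\R^n)$ and $V_0\in\RR_{k+1}(\R^n)$. These currents are supported in $\supp R+\overline B_\ell$ and satisfy
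\begin{equation}\label{rough}
\MM_h(S)\le CW,\qquad \MM_h(U)+\MM_h(V_0)\le C\eps W .
\end{equation}
Moreover, for every $k$-face $F$ of direction $I$,
\begin{equation}\label{sharp}
\mu_S(F)\le\int_{u^{-1}(F)}\big(|\xi_I|+k\lambda\big)\,w_I\,d\mu_R .
\end{equation}
\end{lemma}

The use of a singular retraction onto the skeleton, controlled by averaging over translations, is due to Federer and Fleming~\cite{FF}; see also~\cite[4.2.6--4.2.9]{Federer} and~\cite{White}. Formula~\eqref{defz} has two advantages for us.
\begin{itemize}
\item It provides at once the retraction, its Lipschitz approximations, and a homotopy which preserves polyhedral currents.
\item For small $\lambda$, it yields the directional estimate~\eqref{sharp}, with no dimensional factor in front of $|\xi_I|$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lemdef}}

\noindent{\it Step 1. The averages.}
For fixed $x$ and uniformly distributed $a$, the numbers $|y_1|,\dots,|y_n|$ are independent and uniform in $[0,1]$. The event $r\le t$ thus has probability at most $\binom n{k+1}t^{k+1}$. Hence $\EE\,r^{-k}\le C$, and Fubini's theorem gives the bound on $\EE W$.

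Let $\rho:=\min_{j\notin I}|y_j|$. Then $x\in\Omega_I$ if and only if $|y_i|<\lambda\rho$ for all $i\in I$, since either condition forces $r=\rho$. Given $(y_j)_{j\notin I}$, this event has probability $(\lambda\rho)^k$, and on it $w=(\lambda\rho)^{-k}$. Therefore $\EE\,w_I(x)=1$.

Finally, $r(x)=0$ means that $x_i\in\eps(a_i+2\Z)$ for at least $k+1$ indices $i$. The projection of $\supp\pt R$ on any $k+1$ coordinates is Lebesgue negligible. So, for almost every $a$,
\begin{equation}\label{adm}
W<\infty\qquad\text{and}\qquad r>0\ \text{ on }\supp\pt R .
\end{equation}
We fix such an $a$. As $W<\infty$, we also have $r>0$ almost everywhere for $\|R\|$.
\medskip

\noindent{\it Step 2. The decomposition.}
Set
\[
S:=u_\#R,\qquad U:=z_\#(\llb0,1\rrb\times\pt R),\qquad V_0:=z_\#(\llb0,1\rrb\times R).
\]
By~\eqref{Dz}, the Jacobian of $z(t,\cdot)$ along $R$ is at most $Cs^{-k}$. The Jacobians of $z$ along $\llb0,1\rrb\times\pt R$ and $\llb0,1\rrb\times R$ are at most $C\eps s^{-k}$ and $C\eps s^{-k-1}$ respectively. Moreover,
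\[
s^{-k}\le w,\qquad\int_0^1s^{-k-1}\,dt=(\lambda r)^{-k}+\int_{\lambda r}^1t^{-k-1}\,dt\le2w .
\]
By~\eqref{adm}, the three currents are therefore well defined and rectifiable, and~\eqref{area} gives~\eqref{rough}. The claim on the supports follows from $|z(t,x)-x|\le\ell$.

For $\delta\in(0,1)$, the map $z$ is proper and Lipschitz on $[\delta,1]\times\R^n$, so~\eqref{hom} holds with $T=R$. We have $z(\delta,\cdot)=u$ on the open set $\{\lambda r>\delta\}$. The above bounds allow us to let $\delta\downarrow0$ in each term, by dominated convergence in~\eqref{defpf}. We obtain $R-S=\pt V_0+U$.
\medskip

\noindent{\it Step 3. Polyhedrality.}
The functions $s$ and $sz_i=sc_i+\eps\max(-s,\min(y_i,s))$ are piecewise affine in $(t,x)$. By~\eqref{adm}, we can thus write $\llb0,1\rrb\times\pt R$ as a finite combination of oriented simplices $\llb v_0,\dots,v_k\rrb$ on which $s$ and $sz$ are affine and $s>0$. In barycentric coordinates on such a simplex,
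\[
z\Big(\sum_i\beta_iv_i\Big)=\sum_i\beta_i'\,z(v_i),\qquad\beta_i':=\frac{\beta_is(v_i)}{\sum_j\beta_js(v_j)} .
\]
The map $\beta\mapsto\beta'$ is an orientation-preserving diffeomorphism of the standard simplex. Hence $z_\#\llb v_0,\dots,v_k\rrb=\llb z(v_0),\dots,z(v_k)\rrb$, a degenerate simplex being the zero current. So $U$ is polyhedral, and so is $\pt S=\pt R-\pt U$. As $S$ is carried by the $k$-skeleton, it is locally polyhedral by Lemma~\ref{lemconst}.
\medskip

\noindent{\it Step 4. The directional estimate.}
If $F$ has direction $I$, then $u^{-1}(F)$ is contained in the open set $\Omega_I$. On this set, the components $u_j$ with $j\notin I$ are locally constant. For $i\in I$ we have $u_i=c_i+(x_i-c_i)/(\lambda r)$, with $c_i$ locally constant. Differentiating along $M$, we get
\[
du_i=\frac1{\lambda r}\Big(dx_i-\frac{y_i}r\,\eps\,dr\Big),\qquad\text{where }\ \Big|\frac{y_i}r\Big|<\lambda\ \text{ and }\ |\eps\,dr|\le1 .
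\]
In the expansion of $\bigwedge_{i\in I}du_i$, there are $k$ terms containing $dr$ once, and those containing it more than once vanish. Consequently
\[
Ju=\Big|\Big\langle\xi,\bigwedge_{i\in I}du_i\Big\rangle\Big|\le\big(|\xi_I|+k\lambda\big)\,w\qquad\text{almost everywhere on }M\cap\Omega_I,
\]
and~\eqref{sharp} follows from~\eqref{area}.\qed

\section{Proof of Theorem~\ref{thm}}\label{Sproof}

The extreme dimensions are immediate. If $k=n$, Lemma~\ref{lemconst} allows us to take $P=R$ and $V=0$. If $k=0$, write $R=\sum\theta_j\llb x_j\rrb$ with distinct points $x_j$, and let $v_j$ be a vertex nearest to $x_j$ in a sufficiently fine grid. Then $P=\sum\theta_j\llb v_j\rrb$ and $V=\sum\theta_j\llb v_j,x_j\rrb$ have the required properties, by subadditivity.

From now on $1\le k<n$, and we keep the notation of Section~\ref{Sdef}. The parameters will be chosen at the end, in the order $\lambda$, $\eps$, $a$.

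\subsection{Projecting on a manifold which carries most of $R$}

There exist an embedded $k$-dimensional $C^1$ submanifold $N$ and a compact set $K\subset M\cap N$ such that
\begin{equation}\label{K}
\mu_R(\R^n\setminus K)<\lambda,\qquad K\cap\supp\pt R=\varnothing,\qquad \xi(x)\text{ spans }T_xN\text{ for all }x\in K .
\end{equation}
Indeed, let $N_i$ be the manifolds of Section~\ref{Sprel}. The finite measure $\mu_R$ is inner regular and does not charge $\supp\pt R$. So we can find finitely many disjoint compact sets $K_i\subset(M\cap N_i)\setminus\supp\pt R$, on which $\xi$ spans the tangent space of $N_i$, and whose union $K$ satisfies the first condition. We take $N:=\bigcup(N_i\cap O_i)$, where the $O_i$ are disjoint open neighborhoods of the $K_i$.

Let $\pi_x$ be the orthogonal projection on $T_xN$. For $v\in\R^n$, choose a point $p(v)\in\overline N$ nearest to $v$. We claim that
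\begin{equation}\label{Dp}
p(v)=x+\pi_x(v-x)+o(|v-x|)\qquad\text{as }|v-x|\to0,\text{ uniformly in }x\in K .
\end{equation}
To see this, put $q:=p(v)$, so that $|q-v|\le|v-x|$ and $|q-x|\le2|v-x|$. As $N$ is locally closed, $q$ lies in a fixed compact neighborhood of $K$ in $N$ when $|v-x|$ is small. By minimality $\pi_q(q-v)=0$, whence
\[
q-x-\pi_x(v-x)=(\Id-\pi_x)(q-x)+(\pi_x-\pi_q)(q-v).
\]
Since $N$ is of class $C^1$, both terms on the right are uniformly $o(|v-x|)$.

\subsection{Moving the vertices}\label{Smove}

For each vertex $v$ of the grid, set
\[
f(v):=\begin{cases}p(v)&\text{if }d(v,K)\le\ell,\\ v&\text{otherwise.}\end{cases}
\]
Divide every cube into the $n!$ simplices $\{y_{\sigma(1)}\le\dots\le y_{\sigma(n)}\}$, where $\sigma$ is a permutation. This is Freudenthal's triangulation of $\R^n$~\cite{Freudenthal}, and its vertices are those of the grid. Extend $f$ affinely to each simplex. A simplex of this triangulation has an edge $[v,v+2\eps e_i]$ for every $i$, so that on it
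\begin{equation}\label{Df}
\pt_if=\frac{f(v+2\eps e_i)-f(v)}{2\eps}.
\end{equation}
No vertex moves by more than $\ell$. Therefore
\begin{equation}\label{fLip}
|f-\Id|\le\ell,\qquad|Df|\le C,\qquad f(x)=x\ \text{ if }d(x,K)>2\ell .
\end{equation}

For a $k$-face $F$, let $J_F$ be the largest value of the (piecewise constant) Jacobian of $f|_F$. By~\eqref{fLip}, $J_F\le C_0$ for some $C_0=C_0(n)$. If a cube contains a point $x\in K$, then $f=p$ at all its vertices. By~\eqref{Dp} and~\eqref{Df}, we have $\pt_if=\pi_xe_i+o(1)$ in this cube as $\eps\downarrow0$, uniformly in $x$ and $a$. Since $\bigwedge_{i\in I}\pi_xe_i=\xi_I(x)\,\xi(x)$, its faces of direction $I$ satisfy $J_F=|\xi_I(x)|+o(1)$.

Thus, for $\eps$ small enough and every $a$, the following holds whenever $F$ is a face of direction $I$ of a cube containing $x$:
\begin{equation}\label{JF}
J_F\le b_I(x):=\begin{cases}|\xi_I(x)|+\lambda&\text{if }x\in K,\\ C_0&\text{if }x\notin K.\end{cases}
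\end{equation}
In particular, \eqref{JF} holds for all $x\in u^{-1}(F)$. By~\eqref{K} and~\eqref{fLip}, for $\eps$ small enough we also have $f=\Id$ near $\supp\pt R$, for every $a$.

\subsection{Choice of the grid and conclusion}

Let $\eps$ be as small as required in Subsection~\ref{Smove}, and let $R=S+U+\pt V_0$ be given by Lemma~\ref{lemdef}. With $g(t,x):=tx+(1-t)f(x)$, define
\[
P:=f_\#(S+U),\qquad V_1:=g_\#\big(\llb0,1\rrb\times(S+U)\big),\qquad V:=V_0+V_1 .
\]
As $f$ is proper and piecewise affine, $P$ is locally polyhedral. The homotopy $g$ is stationary near the support of $\pt(S+U)=\pt R$, so~\eqref{hom} reads $S+U-P=\pt V_1$. Hence
\[
R=P+\pt V,\qquad\supp V\subset\supp R+\overline B_{2\ell}.
\]
By~\eqref{area}, \eqref{sharp} and~\eqref{JF}, and because the sets $u^{-1}(F)$ are disjoint,
\[
\MM_h(f_\#S)\le\sum_FJ_F\,\mu_S(F)\le A:=\sum_I\int b_I\,\big(|\xi_I|+k\lambda\big)\,w_I\,d\mu_R .
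\]
From~\eqref{area} and~\eqref{fLip}, we also get $\MM_h(f_\#U)\le C\MM_h(U)$ and $\MM_h(V_1)\le C\eps\MM_h(S+U)$. Together with~\eqref{rough}, this gives a constant $C_1=C_1(n)$ such that
\begin{equation}\label{final}
\MM_h(P)\le A+C_1\eps W,\qquad\MM_h(V)\le C_1\eps W .
\end{equation}
In the expression of $A$, only the weights $w_I$ depend on $a$, and they have mean $1$. So, by~\eqref{pyth} and~\eqref{K},
\[
\EE A=\int\sum_Ib_I\,\big(|\xi_I|+k\lambda\big)\,d\mu_R\le(1+C\lambda)\,\mu_R(K)+C\mu_R(\R^n\setminus K)\le(1+C\lambda)\MM_h(R)+C\lambda .
\]

We now choose $\lambda$ so that the right-hand side is less than $\MM_h(R)+\eta/2$. This fixes $K$ and $N$ and, by~\eqref{means}, a bound on $\EE W$ which does not depend on $\eps$. Next we take $\eps$ so small that, in addition to the previous requirements,
\[
2\ell<\eta,\qquad\sqrt\eps\,\EE W<\frac\eta2,\qquad C_1\sqrt\eps\le\frac\eta{\MM_h(R)+\eta}\le1 .
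\]
Then $\EE(A+\sqrt\eps\,W)<\MM_h(R)+\eta$. Hence there is an $a$ for which the decomposition of Lemma~\ref{lemdef} exists and $A+\sqrt\eps\,W<\MM_h(R)+\eta$. For this $a$, \eqref{final} yields
\[
\MM_h(P)\le A+\sqrt\eps\,W<\MM_h(R)+\eta,\qquad\MM_h(V)\le(C_1\sqrt\eps)(\sqrt\eps\,W)<\eta .
\]
Theorem~\ref{thm} is proved.\qed

\section{The case of unbounded support}\label{Sunb}

The proof above makes no assumption on $\supp R$. We show here that, when $\supp R$ is unbounded, ``locally polyhedral'' cannot be replaced by ``polyhedral'', even if all the estimates on $P$ and $V$ are dropped.

Take $n=2$, $k=1$ and $h(\theta)=|\theta|$. For $j\ge1$, let $D_j$ be the disc with center $(2^{j+2},0)$ and radius $2^j$. These discs are disjoint, and the current
\[
R:=\sum_{j\ge1}4^{-j}\,\pt\llb D_j\rrb
\]
is rectifiable, with $\MM_h(R)=2\pi$ and $\pt R=0$. Suppose that $R=P+\pt V$, where $P$ is supported in a closed disc $B$ and $V\in\RR_2(\R^2)$ has multiplicity $\varphi\in L^1(\R^2)$. The function $\varphi-\sum_j4^{-j}\mathbf 1_{D_j}$ has zero gradient in the connected open set $\R^2\setminus B$, so it is constant there. The constant is $0$, because $\varphi$ is integrable and the complement of the discs has infinite area. But then $\int_{D_j}\varphi=\pi$ for all large $j$, which contradicts $\varphi\in L^1(\R^2)$.

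\end{document}
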